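# The exact rate of convergence for occupation times of an infinite variance branching system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojdecki, Gorostiza and Talarczyk showed that for $\alpha/\beta<d<\alpha(1+\beta)/\beta$ the rescaled occupation time fluctuations of the $(d,\alpha,\beta)$-branching particle system converge in law to a long range dependent $(1+\beta)$-stable process. We determine the exact order of the Wasserstein distance to the limit, in the uniform norm on paths, for all parameters in this range and all orders $1\le q<1+\beta$. It is $T^{-\theta_0}$, where $\theta_0$ is $\beta/(\alpha(1+\beta))$ times the distance from $d$ to the nearer end of the range. At the midpoint of the range there is an additional factor $(\log T)^{2/(1+\beta)}$. A single coupling attains the rate for all times and all test functions, and it also yields an almost sure invariance principle.

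## 1. Introduction

In the $(d,\alpha,\beta)$-branching particle system, the initial configuration is a Poisson point process in $\mathbb R^d$ whose intensity is Lebesgue measure $\lambda$. The particles follow independent standard isotropic $\alpha$-stable motions, $0<\alpha\le2$. At rate $V>0$, each is replaced by a random number of offspring with generating function

$$s+\frac{(1-s)^{1+\beta}}{1+\beta},\qquad 0<\beta<1.\tag{1.1}$$

We assume throughout that

$$\frac\alpha\beta<d<\frac{\alpha(1+\beta)}\beta,\tag{1.2}$$

and we write

$$p=1+\beta,\qquad \gamma=\frac d\alpha,\qquad H=\frac{2+\beta-\gamma\beta}{p},\qquad d_*=\frac\alpha\beta+\frac\alpha2 .$$

Thus $1<\gamma\beta<p$, $1/p<H<1$, and $d_*$ is the midpoint of the range (1.2). If $N_t$ is the empirical measure at time $t$, put

$$L_t(\varphi)=\int_0^t\langle N_s-\lambda,\varphi\rangle\,ds,\qquad \langle X_T(t),\varphi\rangle=T^{-H}L_{Tt}(\varphi).$$

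Bojdecki, Gorostiza and Talarczyk [3, Theorem 2.2] proved that $X_T\Rightarrow K\lambda\xi$ in $C([0,\tau],\mathcal S'(\mathbb R^d))$, where $\xi$ is the sub-fractional stable process and $K$ is a constant. We show that the Wasserstein distance between the two processes has exact order

$$T^{-\theta_0}\quad\text{if }d\ne d_*,\qquad\qquad T^{-\theta_0}(\log T)^{2/(1+\beta)}\quad\text{if }d=d_*,\tag{1.3}$$

where

$$\theta_0=\min\Big\{1-H,\;H-\frac1p\Big\}=\frac{\beta}{\alpha(1+\beta)}\min\Big\{d-\frac\alpha\beta,\ \frac{\alpha(1+\beta)}\beta-d\Big\}.$$

For example, with Brownian particles and $\beta=1/2$ the only intermediate dimension is $d=5=d_*$, and the order is $T^{-1/6}(\log T)^{4/3}$.

Two errors compete in (1.3). Below $d_*$, the larger one is the effect of macroscopic density fluctuations on the amount of branching. Above $d_*$, it is the roughness of $\xi$ at time scale $1/T$, which the particle system does not reproduce. At $d_*$ the error comes from pairs of large branching events, the first of which makes the second more likely. One logarithm counts the possible time scales of such a pair, and the other counts the possible ratios of the two sizes.

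The limit theorem of [3] has a finite variance predecessor [2]. It has counterparts in critical and large dimensions [4], in equilibrium [15], at high density [5] and for inhomogeneous initial states [6]. All of these are weak convergence theorems, and we know of no earlier rate or strong approximation for the theorem of [3]. Wasserstein bounds in functional stable limit theorems with independent increments are given in [7] and [11].

Our coupling has two steps. First, the childless deaths in the particle system form a Cox process directed by the occupation measure of a superprocess. This is a version of known Poissonization results (see [8, Chapter 3] and [10]), and we include a short proof. Second, we relabel each jump of the superprocess by the mass lying closer to the origin, which produces the noise that drives $\xi$. This is a quantile coupling, applied to the positions of the jumps; compare the comonotonic coupling of jump sizes in [11]. For the lower bounds with $d\le d_*$, we carry the analysis of the nonlinear equation in [3, Proposition 3.2] one order further.

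We use the following notation. The transition density of the motion is $g_t$, with $g_t=0$ for $t\le0$, and $\mathcal T_t$ is its semigroup. The closed centered ball of volume $v$ is $B_v$, and $v(x)$ is the volume of the ball of radius $|x|$. We define $\bar g_t$ by $g_t(x)=\bar g_t(v(x))$. The norms of $L^r(\mathbb R^d)$ and $L^q(P)$ are $|\cdot|_r$ and $\|\cdot\|_q$, and $f_T^*=\sup_{t\le T}|f_t|$. The exponent $q$ always lies in $[1,p)$. Positive constants $c,C$ may change from line to line and never depend on $T$.

The results are stated in Section 2. The upper bound is proved in Section 3 and the lower bounds in Section 4.

## 2. Results

Let $V_1=V/p$ and $\nu(dz)=V_1p\beta\,\Gamma(1-\beta)^{-1}z^{-1-p}dz$ on $(0,\infty)$. For $\operatorname{Re}w\ge0$,

$$\int(e^{-zw}-1+zw)\,\nu(dz)=V_1w^p,\qquad \int(1-e^{-zw})\,z\,\nu(dz)=pV_1w^\beta.\tag{2.1}$$

**Definition 2.1.** Take a Poisson process of points $(s,y,z)\in(0,\infty)^3$ with intensity $ds\,dy\,\nu(dz)$. Let $M(ds,dy)$ be the integral of $z$ against the compensated process, and set

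$$\zeta_t=\int_0^t\!\int_0^\infty\Big(\int_0^{t-s}\bar g_u(y)\,du\Big)M(ds,dy).$$

The map $x\mapsto v(x)$ carries $\lambda$ to Lebesgue measure on $(0,\infty)$. Hence $\zeta$ has the law of the process $K\xi$ of [3], where $K^p=-V_1\cos(\pi p/2)$. It is $H$-self-similar.

A *test function* is a bounded Borel function $\varphi$ with
$$[\varphi]:=|\varphi|_2+\int(1+|x|)|\varphi(x)|\,dx<\infty .$$
For $T\ge2$ let

$$\rho(T)=\begin{cases}T^{2H-1},&d<d_*,\\ T^{1/p}(\log T)^{2/p},&d=d_*,\\ T^{1/p},&d>d_*.\end{cases}$$

Then $T^{-H}\rho(T)$ is the quantity (1.3). Our first main result is a strong approximation.

**Theorem 2.2.** *The particle system and $\zeta$ can be constructed on one probability space so that, for every $q\in[1,p)$, every test function $\varphi$ and every $T\ge2$,*

$$\Big\|\sup_{t\le T}\big|L_t(\varphi)-\langle\lambda,\varphi\rangle\zeta_t\big|\Big\|_q\le C(d,\alpha,\beta,V,q)\,[\varphi]\,\rho(T).$$

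The second says that no coupling does better. For continuous processes on $[0,1]$, let $W_q(X,X')$ be the infimum of $\|(X-X')_1^*\|_q$ over all couplings.

**Theorem 2.3.** *Let $q\in[1,p)$, and let $\varphi$ be a test function with $\langle\lambda,\varphi\rangle\neq0$. For all large $T$,*

$$c\,T^{-H}\rho(T)\le W_q\big(\langle X_T,\varphi\rangle,\,K\langle\lambda,\varphi\rangle\xi\big)\le C\,T^{-H}\rho(T).$$

**Corollary 2.4.** (a) *Let $h_k$, $k\in\mathbb N_0^d$, be the Hermite functions and let $n>2d$. The bounds of Theorem 2.3 hold for $W_q(X_T,K\lambda\xi)$ when distributions are measured in the Hilbert norm $(\sum_k(1+|k|)^{-2n}\langle\cdot,h_k\rangle^2)^{1/2}$.*

(b) *In the coupling of Theorem 2.2, for every test function $\varphi$ and every $\varepsilon>0$, almost surely*
$$L_t(\varphi)=\langle\lambda,\varphi\rangle\zeta_t+o\big(\rho(t)(\log t)^{1/p+\varepsilon}\big),\qquad t\to\infty .$$

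*Proof.* For the upper bound in (a), sum Theorem 2.2 over $k$, using $[h_k]\le C(1+|k|)^{(d+1)/2}$. For the lower bound, project on $h_0$. For (b), take $q$ close to $p$ and apply the Markov inequality and the Borel–Cantelli lemma along $T=2^k$. □

**Remark 2.5.** (a) Corollary 2.4(a) contains Theorem 2.2 of [3], which is not used in our proofs. The range $q<p$ is that of the finite moments of $\xi$.

(b) By Proposition 4.1, no coupling has error $o(t^{1/p})$ when $\langle\lambda,\varphi\rangle\ne0$. So the power of $t$ in Corollary 2.4(b) is optimal for $d\ge d_*$. For $d<d_*$ we claim optimality only in the sense of Theorem 2.3.

## 3. Proof of Theorem 2.2

We begin with some standard facts. The function $\bar g_t(v)$ is positive, strictly decreasing in $v$ and analytic in $t>0$. It satisfies

$$\bar g_t(v)=t^{-\gamma}\bar g_1(vt^{-\gamma}),\qquad \bar g_t(v)+v|\partial_v\bar g_t(v)|\le C\min\{t^{-\gamma},\,tv^{-1-1/\gamma}\}.\tag{3.1}$$

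For $\alpha<2$ one has $\bar g_1(v)\sim Cv^{-1-1/\gamma}$ as $v\to\infty$ [1]. The derivative bound holds because $\nabla g_1(x)$ is a constant multiple of $-x$ times the radial stable density in dimension $d+2$. By scaling,

$$|g_t|_p=Ct^{-\gamma\beta/p},\qquad|\nabla g_t|_p=Ct^{-\gamma\beta/p-1/\alpha},\qquad|\partial_tg_t|_1=C/t.\tag{3.2}$$

The following inequalities are of a well-known type; see [16].

**Lemma 3.1.** *Let a point process of triples $(s,x,z)$ have compensator $ds\,\mu_s(dx)\nu(dz)$, and let $Z(ds,dx)$ be the integral of $z$ against the compensated process. For predictable $F(s,x)$ with values in a separable Hilbert space, put*
$$I_t(F)=\int_0^t\!\int F\,dZ,\qquad S(F)=\int_0^T\!\int|F|^p\,d\mu_s\,ds .$$
*Then*

$$P\big(I(F)_T^*>r\big)\le Cr^{-p}ES(F),\qquad\|I(F)_T^*\|_q\le C\|S(F)^{1/p}\|_q.\tag{3.3}$$

*The same holds if only the points in a predictable set are retained. For a measurable family of real integrands $F_u$,*

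$$J_t:=\int_0^t\!\int\Big(\int_0^{t-s}F_u\,du\Big)dZ=\int_0^tI_{t-u}(F_u)\,du,\qquad\|J_T^*\|_q\le C\int_0^T\|S(F_u)^{1/p}\|_q\,du,\tag{3.4}$$

*provided the last integral is finite.*

*Proof.* The points with $z|F|\le r$ give a martingale with second moment at most $Cr^{2-p}ES$. The other points and their compensator have expected total variation at most $Cr^{1-p}ES$. The Doob and Markov inequalities give the first bound in (3.3).

Stopping when the integral defining $S$ reaches $r^p$ yields
$$P(I_T^*>r)\le P(S\ge r^p)+Cr^{-p}E(S\wedge r^p).$$
Integration against $qr^{q-1}dr$ gives the second bound. Finally, (3.4) follows from the stochastic Fubini theorem and the Minkowski inequality. □

Let $Y$ be the superprocess with the same motion, branching mechanism $V_1w^p$ and $Y_0=\lambda$. Then $EY_t=\lambda$. Write
$$\mathcal Gf(s,x)=\int_s^\infty\mathcal T_{t-s}f(t,\cdot)(x)\,dt .$$
We use two known facts about $Y$. Both pass from finite initial measures to $\lambda$ by the branching property.

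The first is the Laplace functional ([12], [14, Chapter 5]). If $f\ge0$ is bounded and vanishes for large $t$, then

$$E\exp\Big(-\int\langle Y_t,f(t)\rangle dt\Big)=e^{-\langle\lambda,w(0)\rangle},\qquad w=\mathcal G(f-V_1w^p),\tag{3.5}$$

where $w$ is the unique bounded nonnegative solution vanishing for large $t$.

The second is the martingale representation ([9, Lemma 1.6 and (1.9)]). The jumps of $Y$ have the form $z\delta_x$, with compensator $ds\,Y_{s-}(dx)\nu(dz)$. If $Z$ is the corresponding measure from Lemma 3.1, then for bounded integrable $\varphi$,

$$\langle Y_t-\lambda,\varphi\rangle=\int_0^t\!\int\mathcal T_{t-s}\varphi(x)\,Z(ds,dx).\tag{3.6}$$

Put
$$L^Y_t(\varphi)=\int_0^t\langle Y_s-\lambda,\varphi\rangle ds,\qquad\Lambda_t=\int_0^t\!\int\Big(\int_0^{t-s}g_u(x)\,du\Big)Z(ds,dx).$$

**Lemma 3.2.** *There is a coupling of $N$ and $Y$ such that, for all test functions and all $T$,*

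$$\big\|(L(\varphi)-L^Y(\varphi))_T^*\big\|_2\le C|\varphi|_2T^{1/2}.\tag{3.7}$$

*Moreover,*

$$\big\|(L^Y(\varphi)-\langle\lambda,\varphi\rangle\Lambda)_T^*\big\|_q\le CT^{1/p}\int|\varphi(x)|\,|x|^{\alpha(H-1/p)}dx\le C[\varphi]T^{1/p}.\tag{3.8}$$

*Proof.* Let $D$ be the point process of the times and places at which particles die without offspring. By (1.1), each particle does so at rate $V_1$. For continuous $f\ge0$ with compact support, let $1-w(s,x)$ be the expectation of $e^{-\langle D,f\rangle}$ for the family of one particle placed at $x$ at time $s$. Conditioning on the first branching gives

$$w(s)=\int_s^\infty e^{-V(t-s)}\,\mathcal T_{t-s}\big[Vw(t)-V_1w(t)^p+V_1(1-e^{-f(t)})\big]dt .$$

Equivalently, $w=\mathcal G\big(V_1(1-e^{-f})-V_1w^p\big)$. For the Poisson initial state, $Ee^{-\langle D,f\rangle}=e^{-\langle\lambda,w(0)\rangle}$. By (3.5), $D$ therefore has the law of a Cox process directed by $V_1Y_s(dx)ds$.

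Construct $N$ and $Y$ with this same $D$, conditionally independent given $D$. Each of the two processes

$$V_1^{-1}\langle D,1_{[0,t]}\varphi\rangle-\int_0^t\langle N_s,\varphi\rangle ds,\qquad V_1^{-1}\langle D,1_{[0,t]}\varphi\rangle-\int_0^t\langle Y_s,\varphi\rangle ds$$

is a martingale in its own filtration, with variance $t|\varphi|_2^2/V_1$. Doob's inequality gives (3.7).

By (3.6) and (3.4), the left side of (3.8) is at most $CT^{1/p}\int_0^\infty|\mathcal T_u\varphi-\langle\lambda,\varphi\rangle g_u|_p\,du$. By (3.2), the integrand is at most
$$C\int|\varphi(x)|\,u^{-\gamma\beta/p}\min\{1,|x|u^{-1/\alpha}\}\,dx .$$
Since $1/2<\gamma\beta/p<1$ and $1/\alpha\ge1/2$, the integral in $u$ converges. It equals $C|x|^{\alpha(H-1/p)}$, and this exponent is less than $1$. □

We now construct $\zeta$ from $Y$. Let
$$m_s(v)=Y_{s-}(B_v),\qquad\hat y_s=\inf\{v:m_s(v)\ge y\},\qquad\delta_s(v)=|m_s(v)/v-1| .$$
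For each $s$, almost surely $m_s(0)=0$ and $m_s(\infty)=\infty$; the latter follows from (3.12) below.

To a jump $(s,x,z)$ of $Y$, attach a mark $y$ chosen uniformly in $[m_s(v(x)-),m_s(v(x))]$, using independent randomization. This marking carries $Y_{s-}(dx)$ to Lebesgue measure $dy$, and $\hat y_s=v(x)$ almost everywhere. The points $(s,y,z)$ thus have the deterministic compensator $ds\,dy\,\nu(dz)$, so they form a Poisson process [13, Theorem II.4.8]. We use this process in Definition 2.1. Then

$$R_t:=\Lambda_t-\zeta_t=\int_0^t\!\int_0^\infty\Big(\int_0^{t-s}\big[\bar g_u(\hat y_s)-\bar g_u(y)\big]du\Big)M(ds,dy).\tag{3.9}$$

For $j\in\mathbb Z$ put $v_j=2^{j\gamma}$ and $\epsilon_j=2^{j(H-1)}$, and define

$$\eta_j(s,y)=\min\Big\{1,\frac{|\hat y_s-y|}{v_j}\Big\}\,1\{v_j\le y\wedge\hat y_s<v_{j+1}\},\qquad\sigma_j(s)=\frac1{v_j\epsilon_j^p}\int\eta_j(s,y)^p\,dy .$$

Let $R^j$ be the part of (3.9) with $v_j\le y\wedge\hat y_s<v_{j+1}$. On that set, (3.1) gives

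$$|\bar g_u(\hat y_s)-\bar g_u(y)|\le C\eta_j(s,y)\min\{u^{-\gamma},\,u2^{-j(1+\gamma)}\}.\tag{3.10}$$

The integral of the last factor over $u\in[0,T]$ is at most $C2^{j(1-\gamma)}\min\{1,T2^{-j}\}^2$. So (3.4) yields

$$\|(R^j)_T^*\|_q\le C2^{j\mu}\min\{1,T2^{-j}\}^2\,\Big\|\Big(\int_0^T\sigma_j(s)\,ds\Big)^{1/p}\Big\|_q,\tag{3.11}$$

where
$$\mu=2H-1-\frac1p=\frac{2\beta}{\alpha p}(d_*-d)<1 .$$
Inequality (3.11) remains true if both sides are restricted to a predictable set of times.

**Lemma 3.3.** *Uniformly in $j$, $s$ and $T$:*

(a) $E\sigma_j(s)\le C\epsilon_j^{-p}$, *and* $E\sigma_j(s)\le Cj$ *if* $j\ge1$;

(b) $P(\sigma_j(s)>r)\le C/r$;

(c) $\big\|(\int_0^T\sigma_j\,ds)^{1/p}\big\|_q\le C\big(T\log(2+T2^{-j})\big)^{1/p}$;

(d) $\big\|(\int_0^T\sigma_j1\{\sigma_j>T2^{-j-4}\}\,ds)^{1/p}\big\|_q\le CT^{1/p}$ *if* $2^j\le T$.

*Proof.* Let $\mathcal V=[v_j,2v_{j+1}]$ and $B=B_{2v_{j+1}}$. Let $I$ be a time interval of length at most $2^j$ with right endpoint $e$. By scaling and the convexity of $B$, we have $\mathcal T_t1_B\ge c1_B$ for $t\le2^j$. Hence
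$$v^{-1}\mathcal T_{s-t}1_{B_v}\le Cv_j^{-1}\mathcal T_{e-t}1_B\qquad\text{for }t<s,\ s\in I,\ v\in\mathcal V .$$
Also
$$v_j^{-p}\int_0^\infty|\mathcal T_t1_B|_p^p\,dt\le C\int_0^\infty\min\{v_j^{-\beta},t^{-\gamma\beta}\}\,dt\le C\epsilon_j^p .$$
Apply (3.3) to (3.6) in the Hilbert spaces $\mathbb R$, $L^2(\mathcal V)$ and $L^2(I\times\mathcal V)$. We obtain

$$P(\Delta>r)\le C\epsilon_j^pr^{-p}\tag{3.12}$$

when $\Delta$ is any one of the following: $\delta_s(v)$ for fixed $s$ and $v\in\mathcal V$, its quadratic mean over $\mathcal V$, or its quadratic mean over $I\times\mathcal V$.

Next we bound $\sigma_j$ in terms of $\delta$. Let $f(v)$ be the point of $\mathcal V$ nearest to $v$. Then $v_j\eta_j(s,y)\le|f(\hat y_s)-f(y)|$, and
$$|f(\hat y_s)-f(y)|^p=p\int_{\mathcal V}|f(v)-f(y)|^\beta\,1\{v\text{ is strictly between }y\text{ and }\hat y_s\}\,dv .$$
If $v$ is strictly between $y$ and $\hat y_s$, then $y$ lies between $v$ and $m_s(v)$. In that case $|f(v)-f(y)|\le Cv_j\min\{\delta_s(v),1\}$. Integration in $y$ gives

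$$\sigma_j(s)\le\frac{C}{v_j\epsilon_j^p}\int_{\mathcal V}\min\{\delta_s(v)^p,\delta_s(v)\}\,dv.\tag{3.13}$$

We have $E\delta_s(v)\le2$. For $j\ge1$, (3.12) gives $E\min\{\delta^p,\delta\}\le Cj\epsilon_j^p$. This proves (a). Part (b) follows from (3.12), (3.13) and Jensen's inequality.

Now cut $[0,T]$ into $n=\lceil T2^{-j}\rceil$ equal intervals $I_k$, and put $A_k=(|I_k|^{-1}\int_{I_k}\sigma_j^{2/p}ds)^{p/2}$. Then $\int_{I_k}\sigma_j\,ds\le TA_k/n$, and $P(A_k>r)\le C/r$ by (3.12) and (3.13). Since $q/p<1$,
$$E\Big(\sum_kA_k1\{A_k>n\}\Big)^{q/p}\le\sum_kE\big[A_k^{q/p};A_k>n\big]\le Cn^{q/p}.$$
So the intervals with $A_k>n$ contribute at most $CT^{1/p}$ to (c) and (d).

For the remaining intervals, $E[A_k;A_k\le n]\le C\log(2+n)$ gives (c). For (d), use
$$|I_k|^{-1}\int_{I_k}\sigma_j1\{\sigma_j>n/32\}\,ds\le Cn^{1-2/p}A_k^{2/p},\qquad E\big[A_k^{2/p};A_k\le n\big]\le Cn^{2/p-1}.\qquad\square$$

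**Proposition 3.4.** *For $T\ge2$ we have $\|R_T^*\|_q\le C\rho(T)$. If $d=d_*$, then also*

$$\|R_{t'}-R_t\|_q\le C(t'-t)^{1/p}(\log T)^2,\qquad0\le t<t'\le T.\tag{3.14}$$

*Proof.* By (3.11) and Lemma 3.3(a), the terms with $j\le0$ contribute at most $CT^{1/p}\sum_{j\le0}2^{j(H-1/p)}\le CT^{1/p}$.

If $d>d_*$, then $\mu<0$, and the other terms contribute at most $C\sum_{j\ge1}2^{j\mu}(jT)^{1/p}\le CT^{1/p}$. If $d<d_*$, then $0<\mu<1$, and (3.11) with Lemma 3.3(c) sums to $CT^{\mu+1/p}=CT^{2H-1}$.

Let $d=d_*$, so that $\mu=0$. In the representation (3.4), an increment over $[t,t']$ involves, for each $u$, a time interval of length at most $t'-t$. Therefore
$$\|R^j_{t'}-R^j_t\|_q\le C\min\{1,T2^{-j}\}^2\big((t'-t)\sup_sE\sigma_j(s)\big)^{1/p},$$
and Lemma 3.3(a) gives (3.14).

For the supremum, summing (3.11) would lose a power of $\log T$, so we treat several scales together. Put $J=\lfloor\log_2T\rfloor$. By Lemma 3.3(c), the terms with $j>J$ contribute $CT^{1/p}$. For $1\le j\le J$, say that time $s$ has *level* $k$ at scale $j$ if

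$$T2^{-j-8k}<\sigma_j(s)\le T2^{-j-4k},\qquad k\in\{1,2,4,\dots\},\quad k\le2J.$$

At a time with no level, either $\sigma_j>T2^{-j-4}$ or $\sigma_j\le1$. By (3.11) and Lemma 3.3(d), all such times together contribute at most $CJT^{1/p}\le C\rho(T)$.

Fix $k$ and a group of at most $k$ consecutive scales, the smallest being $j_0$. Let $\widetilde R$ be the sum over this group of the parts of $R^j$ at level $k$. We claim that

$$\|\widetilde R_T^*\|_q\le C(Tk^2)^{1/p}.\tag{3.15}$$

This suffices, because $2/p>1$ and so $\sum_k\lceil J/k\rceil k^{2/p}\le CJ^{2/p}$.

Give a point of $M$ that contributes at scale $j$ the *size* $z\eta_j(s,y)2^{j(1-\gamma)}$. Since $\mu=0$, the times and sizes of the points of $\widetilde R$ have compensator $\widetilde\sigma(s)\,ds\,\nu(dz)$, where $\widetilde\sigma$ is the sum of the retained $\sigma_j$. By Lemma 3.3(b), each retained $\sigma_j$ has mean at most $Ck$. With $U=2^{j_0+2k}$, we get

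$$E\widetilde\sigma(s)\le Ck^2,\qquad\int_t^{t+U}\widetilde\sigma(s)\,ds\le2T2^{-2k}\quad\text{for all }t.\tag{3.16}$$

Define $\Theta$ by $\Theta^p=T2^{-k/2}$, and split $\widetilde R$ into three parts.

*The part with $u>U$ in (3.9).* Since $U\ge2^{j+k}$, (3.10) and (3.4) bound it by $Ck2^{-k(\gamma-1)}(Tk)^{1/p}\le CT^{1/p}$.

*The part with $u\le U$ and size at most $\Theta$.* For each scale, use the representation in (3.4), the bound (3.10) and Doob's $L^2$ inequality. The total is at most $Ck(Tk\Theta^{2-p})^{1/2}\le CT^{1/p}$.

*The part with $u\le U$ and size greater than $\Theta$.* Call these points large. Replace $\int_0^{(t-s)\wedge U}du$ by $\int_0^Udu$. The result is a martingale, whose supremum has norm at most $C(Tk^2)^{1/p}$ by (3.3) and (3.16).

The replacement affects only times $s\in(t-U,t]$. It therefore changes the process by at most
$$C\,\mathsf n\,\mathsf z+C\Theta^{1-p}T2^{-2k}.$$
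Here $\mathsf z$ is the largest size, and $\mathsf n$ is the largest number of large points in a subinterval of $[0,T]$ of length at most $U$. The second term is at most $CT^{1/p}$, and $P(\mathsf z>r)\le CTk^2r^{-p}$.

The expected number of large points is at most $Ck^22^{k/2}$. By (3.16), the compensator of their number grows by at most $C2^{-3k/2}$ in time $U$. Conditioning at each large point in turn gives
$$P(\mathsf n>l)\le Ck^22^{k/2}\,\frac{(C2^{-3k/2})^l}{l!}\le\frac{C^{l+1}}{l!},\qquad l\ge1 .$$
So every moment of $\mathsf n$ is bounded uniformly in $k$, $j_0$ and $T$. Hölder's inequality gives $\|\mathsf n\mathsf z\|_q\le C(Tk^2)^{1/p}$, which proves (3.15). □

Lemma 3.2 and Proposition 3.4 together prove Theorem 2.2.

## 4. Proof of Theorem 2.3

The upper bound follows from Theorem 2.2 and self-similarity. For the lower bound we may take $q=1$ and $\langle\lambda,\varphi\rangle=1$. The next proposition settles the case $d>d_*$.

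**Proposition 4.1.** *Under (1.2), there is $c>0$ such that for all large $T$ and every coupling,*
$$P\big((L(\varphi)-\zeta)_T^*\ge cT^{1/p}\big)\ge c .$$

*Proof.* For $0<h<1/2$ let $\Delta_hf=\max_{1\le k\le T/h}|f_{kh}-f_{(k-1)h}|$. Apply (3.4) with $F_u=\mathcal T_u\varphi-1_{\{u>h\}}\mathcal T_{u-h}\varphi$. By (3.2),
$$|\mathcal T_{u+h}\varphi-\mathcal T_u\varphi|_p\le C\min\{1,h/u\}\min\{1,u^{-\gamma\beta/p}\}.$$
Together with (3.7), this gives

$$E\Delta_hL(\varphi)\le CT^{1/p}h\log(1/h)+CT^{1/2}.\tag{4.1}$$

With $n=\lfloor T/h\rfloor$, the variable $\Delta_h\zeta$ has the law of $h^H\max_{k\le n}|\zeta_k-\zeta_{k-1}|$. A point of $M$ with $k-1<s<k-\frac12$, $y\le1$ and $z\ge n^{1/p}$ contributes at least $cn^{1/p}$ to the $k$th increment. With probability at least $c$, such a point exists for some $k\le n$.

Subtract an independent copy of $\zeta$, so that the points carry independent fair signs. Changing the sign of the first such point preserves the law. For at least one of the two signs, some increment has modulus at least $cn^{1/p}$. It follows that

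$$P\big(\Delta_h\zeta\ge cT^{1/p}h^{H-1/p}\big)\ge c,\tag{4.2}$$

with $c$ independent of $h$. Since $H-1/p<1$, we have $h\log(1/h)=o(h^{H-1/p})$ as $h\to0$. Fix $h$ small, and combine (4.1), (4.2) and $|\Delta_hf-\Delta_hf'|\le2(f-f')_T^*$. □

If $d\le d_*$, then $T^{1/p}=o(\rho(T))$. By Lemma 3.2 it is enough to find a functional $\Psi$ on $C[0,T]$, with Lipschitz constant bounded in $T$, such that

$$|E\Psi(\Lambda)-E\Psi(\zeta)|\ge c\rho(T).\tag{4.3}$$

We need the first correction to the finite-dimensional distributions of $\Lambda$.

**Lemma 4.2.** *Let $S,\ell\ge1$, $\epsilon=\ell^{H-1}$ and $0\le t_0<\dots<t_r\le S$. Define vectors in $\mathbb R^r$ by*
$$A^\ell=\ell^{-H}(\Lambda_{\ell t_l}-\Lambda_{\ell t_{l-1}})_l,\qquad A=(\zeta_{t_l}-\zeta_{t_{l-1}})_l,\qquad\mathbf k(s,x)=\Big(\int_{t_{l-1}}^{t_l}g_{t-s}(x)\,dt\Big)_l .$$
*For $\theta\in\mathbb R^r$ put $k=-i\theta\cdot\mathbf k$ and $\psi(\theta)=-pV_1^2\int_0^S\!\int k^\beta\,\mathcal G(k^p)\,dx\,ds$. Then*

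$$\big|Ee^{i\theta\cdot A^\ell}-(1+\epsilon\psi(\theta))\,Ee^{i\theta\cdot A}\big|\le C\epsilon^p\big(S(1+|\theta|)\big)^C.\tag{4.4}$$

*Proof.* The process $Y^\ell_t=\ell^{-\gamma}Y_{\ell t}(\ell^{1/\alpha}\,\cdot)$ is the superprocess with mechanism $V_1\epsilon^pw^p$. Take a smooth compactly supported probability density $\phi$, and put
$$f(t,x)=-i\sum_l\theta_l1_{(t_{l-1},t_l]}(t)\,\phi(x).$$
For the moment let $k=\mathcal Gf$. Formula (3.5) gives

$$E\exp\Big(-\epsilon^{-1}\int\langle Y_t^\ell-\lambda,f(t)\rangle dt\Big)=\exp\Big(V_1\iint w^p\Big),\qquad w=k-V_1\epsilon\,\mathcal G(w^p).$$

Complex coefficients in $f$ are allowed here for the following reason. By the Lévy–Khintchine formula for nonnegative infinitely divisible vectors, $w$ is holomorphic in the coefficients when their real parts are positive, and continuous up to the boundary. It also satisfies $\operatorname{Re}w\ge0$ and $|w|\le\mathcal G|f|$. So both identities extend from positive coefficients.

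Let $\Pi$ denote any bound of the form $C(S(1+|\theta|))^C$ that is independent of $\phi$. By (3.2), for $F$ vanishing after time $S$,

$$\sup_s|\mathcal GF(s)|_p\le CS\sup_s|F(s)|_1.\tag{4.5}$$

Hence $|k(s)|_p\le\Pi$, $|w(s)|_p\le\Pi$ and $|w(s)-k(s)|_p\le\epsilon\Pi$. Hölder's inequality then gives $|w(s)^p-k(s)^p|_1\le\epsilon\Pi$. Another use of (4.5) shows that
$$\big|w(s)-k(s)+V_1\epsilon\,\mathcal G(k^p)(s)\big|_p\le\epsilon^2\Pi .$$
In the closed right half-plane, $|w^p-k^p-pk^\beta(w-k)|\le C|w-k|^p$. Therefore
$$\Big|V_1\iint w^p-V_1\iint k^p-\epsilon\psi\Big|\le\epsilon^p\Pi,\qquad|\psi|\le\Pi .$$
Both $\iint w^p$ and $\iint k^p$ have nonpositive real part, so exponentiation gives (4.4) for the smoothed quantities.

Finally let $\phi\to\delta_0$. The kernels converge in $L^p(dx)$ uniformly in $s$, and the random variables converge by (3.8). □

Suppose $d<d_*$. Take $r=1$, $t_0=0$, $t_1=1$, $\theta=1$ and $\ell=T$. Then $\psi(1)\ne0$, because $\mathbf k>0$ for $s<1$. By (4.4), the functional $\Psi(f)=T^H\exp(iT^{-H}f_T)$ satisfies (4.3), since $T^H\epsilon=T^{2H-1}$. This proves the theorem for $d<d_*$.

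From now on $d=d_*$, so that $2H-1=1/p$ and $\gamma\beta=1+\beta/2$. We shall build a functional that ignores a single large jump but detects a second one following it.

For $\mathbf u=(z,s,v)\in(0,\infty)\times\mathbb R\times(0,\infty)$ let $f_{\mathbf u}(t)=z\bar g_{t-s}(v)$. Given a grid $0=t_0<\dots<t_m=2<t_{m+1}=3$, write
$$Q(\mathbf u)=\Big(\int_{t_{l-1}}^{t_l}f_{\mathbf u}\,dt\Big)_{l\le m+1}=\big(Q'(\mathbf u),Q''(\mathbf u)\big)\in\mathbb R^m\times\mathbb R .$$

**Lemma 4.3.** *There are a grid, a point $\mathbf u^*=(1,1,v^*)$, a compact parameter set $\mathcal P\subset\{0<s<2\}$, a bounded open set $O\ni Q'(\mathbf u^*)$ with $0\notin\overline O$, and $h\in C_c^\infty(\mathbb R^m)$ such that*
$$Q'(\mathbf u)\in O\quad\Longrightarrow\quad\mathbf u\in\mathcal P\ \text{ and }\ Q''(\mathbf u)=h(Q'(\mathbf u)).$$

*Proof.* Take $v^*$ so small that $f_{\mathbf u^*}$ is not nondecreasing on $[1,2]$. Put $G(t,v)=\int_0^t\bar g_u(v)\,du$. By scaling,
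$$\gamma v\,\partial_vG=(1-\gamma)G-t\,\partial_tG .$$
So the three partial derivatives of $zG(t-s,v)$ at $\mathbf u^*$ span the same space as $G$, $\partial_tG$ and $t\partial_tG$, evaluated at $(t-1,v^*)$.

These three functions are linearly independent on every interval. Indeed, they are analytic, and as $t\to\infty$ the function $G$ has a positive limit while $t\partial_tG\to0$. Hence there are $\tau_1,\tau_2,\tau_3\in(1,2)$ for which $\mathbf u\mapsto(\int_0^{\tau_l}f_{\mathbf u})_{l\le3}$ is a local diffeomorphism at $\mathbf u^*$. On a compact neighborhood $\mathcal P$ of $\mathbf u^*$, $Q''$ is therefore a smooth function of $Q'$, for any grid containing the $\tau_l$.

It remains to find such a grid and a set $O$ with $(Q')^{-1}(O)\subset\mathcal P$. Suppose there are none. Using finer and finer grids and the monotonicity of the primitives, we obtain $\mathbf u_n\notin\mathcal P$ with $f_{\mathbf u_n}dt\to f_{\mathbf u^*}dt$ weakly on $[0,2]$. Pass to a subsequence along which $s_n\to s$ and $v_n\to v$ in the extended real line.

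If $s=-\infty$ or $v=\infty$, then $f_{\mathbf u_n}(t')\ge(1-o(1))f_{\mathbf u_n}(t)$ uniformly for $0\le t<t'\le2$. For $s=-\infty$ this holds because $t^\gamma\bar g_t(v)$ increases in $t$. For $s>-\infty$ and $v=\infty$ it follows from the tail asymptotics of $\bar g_1$, or from the Gaussian formula if $\alpha=2$. Then $f_{\mathbf u^*}$ would be nondecreasing, which it is not.

Thus $s>-\infty$ and $v<\infty$. The limit vanishes before $s$, so $s\le1$. Locally uniform convergence after $s$ gives $z_n\to z\in(0,\infty)$ and $f_{\mathbf u^*}(t)=z\bar g_{t-s}(v)$ on $(s\vee0,2)$. This forces $s=1$. By analyticity the identity holds for all $t>1$. Letting $t\to\infty$ gives $z=1$, and then $v=v^*$. So $\mathbf u_n\to\mathbf u^*$, a contradiction. □

Fix nonnegative functions $\chi\in C_c^\infty(O)$, equal to $1$ near $Q'(\mathbf u^*)$, and $\chi_0\in C_c^\infty((1,4))$, equal to $1$ on $[2,3]$. For $a\ge b\ge1$ and $w=(w',w'')\in\mathbb R^{m+1}$ define

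$$\Phi_{a,b}(w)=b\,\chi\Big(\frac{w'}a\Big)\,\chi_0\Big(\frac{w''-a\,h(w'/a)}b\Big).$$

The derivatives of $\Phi_{a,b}$ of order $l$ are bounded by $C_lb^{1-l}$, and its support lies in $\{3c_1a\le|w|\le Ca\}$ for some $c_1>0$. By Lemma 4.3 and the linearity of $Q$ in $z$, for small $c_0>0$,

$$\Phi_{a,b}=0\ \text{ within distance }c_0b\text{ of the range of }Q.\tag{4.6}$$

**Lemma 4.4.** *Apply Lemma 4.2 to the shifted grid $3k+t_l$, where $k\ge0$ is an integer. There is $b_0$ such that for $a\ge b\ge b_0$,*
$$E\Phi_{a,b}(A^\ell)-E\Phi_{a,b}(A)\ge c\,\epsilon\,(ab)^{-\beta}-C\epsilon^p\big((k+1)a\big)^C .$$

*Proof.* Write $\Phi=\Phi_{a,b}$ and $\mathbf k_j=\mathbf k(s_j,x_j)$. Let $d\mathfrak m=g_{s_2-s_1}(x_2-x_1)\,ds_1dx_1ds_2dx_2$ on $0<s_1<s_2$. Uniformly in $k$,

$$\iint|\mathbf k|^p\,dx\,ds\le C,\qquad\int|\mathbf k_1|^\beta|\mathbf k_2|^p\,d\mathfrak m\le C.\tag{4.7}$$

For $s,s_1\ge3k-1$ this follows from (4.5) and Hölder's inequality. For earlier times, both $\int|\mathbf k(s,x)|^pdx$ and $\sup_x|\mathbf k(s,x)|^\beta$ are at most $C(3k-s)^{-\gamma\beta}$, which is integrable. In particular $P(|A|>r)\le Cr^{-p}$.

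Define
$$\mathcal D^1_{\mathbf k}\Phi(w)=\int\big[\Phi(w+z\mathbf k)-\Phi(w)\big]z\,\nu(dz),$$
$$\mathcal D^2_{\mathbf k}\Phi(w)=\int\big[\Phi(w+z\mathbf k)-\Phi(w)-z\mathbf k\cdot\nabla\Phi(w)\big]\nu(dz),$$
and $\mathcal L=\int\mathcal D^1_{\mathbf k_1}\mathcal D^2_{\mathbf k_2}\,d\mathfrak m$. By (2.1), $\mathcal L$ has symbol $\psi$. Also $\int|\widehat\Phi(\theta)|(1+|\theta|)^Cd\theta\le Ca^{m+2}$. So Fourier inversion in (4.4) reduces the lemma to showing that $E\mathcal L\Phi(A)\ge c(ab)^{-\beta}$. We use three estimates.

*All $w$.* Taylor's formula gives $|\mathcal D^2_{\mathbf k}\Phi|\le C|\mathbf k|^pb^{-\beta}$ and $|\nabla\mathcal D^2_{\mathbf k}\Phi|\le C|\mathbf k|^pb^{-p}$. Split the integral $\mathcal D^1_{\mathbf k_1}$ at $z|\mathbf k_1|=b$ and use (4.7). This gives $|\mathcal L\Phi|\le Cb^{-2\beta}$.

*The ball $|w|\le c_1a$.* On the ball of radius $2c_1a$, the location of the support of $\Phi$ improves the gradient bound to $C|\mathbf k|^pa^{-p}$. Splitting at $z|\mathbf k_1|=c_1a$ gives $|\mathcal L\Phi(w)|\le C(ab)^{-\beta}$.

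*The ball $|w|<c_2b$, with $c_2$ small.* By (4.6), every term involving fewer than two jumps vanishes. Thus
$$\mathcal L\Phi(w)=\iiint\Phi(w+z_1\mathbf k_1+z_2\mathbf k_2)\,z_1\nu(dz_1)\,\nu(dz_2)\,d\mathfrak m .$$
Restrict $(z_1/a,\,s_1-3k,\,v(x_1))$ to a small fixed neighborhood of $\mathbf u^*$. Restrict the second point to $2<s_2-3k<5/2$ and $|x_2|\le1$, so that $\mathbf k_2=(0,k_2'')$ with $k_2''\ge c$. Finally require $9b/4\le z_2k_2''\le11b/4$. On this set $\Phi=b$, by Lemma 4.3. Hence
$$\mathcal L\Phi(w)\ge c\,b\,a^{-\beta}b^{-p}=c(ab)^{-\beta}.$$

The three estimates give
$$E\mathcal L\Phi(A)\ge(c-Cb^{-p})(ab)^{-\beta}-Ca^{-p}b^{-2\beta},$$
which suffices for large $b_0$. □

**Proposition 4.5.** *If $d=d_*$, then (4.3) holds for large $T$.*

*Proof.* Write $\rho=\rho(T)$. Let $\delta>0$ be small and $\kappa=\delta\beta/100$. An *index* $i=(\ell,b,k)$ consists of powers of two $\ell\in[T^{1-2\delta},T^{1-\delta}]$ and $b\in[T^\kappa,T^{2\kappa}]$, and an integer $k\ge0$ with $3(k+1)\ell\le T$. For each index put $n=T/\ell$, and define $a$ by
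$$\ell(ab)^p=\rho^p .$$
For large $T$ we have $\max\{b,n^{4/(5p)}\}\le a\le T^{2\delta}$. For a path $f$ set
$$A_i(f)=\ell^{-H}\big(f_{\ell(3k+t_l)}-f_{\ell(3k+t_{l-1})}\big)_l,\qquad\Phi_i(f)=\ell^H\Phi_{a,b}(A_i(f)).$$
The $\Phi_i$ are nonnegative and uniformly Lipschitz. In the coupling of Section 3, let $D_i=\Phi_i(\Lambda)-\Phi_i(\zeta)$.

*Step 1: the sum of the $\Phi_i$ has the required bias.* For $\delta\le1/4$ we have $\epsilon\le T^{(H-1)/2}$. So if $\delta$ is small enough, the error term in Lemma 4.4 is negligible, and
$$ED_i\ge c\,\ell^{1/p}(ab)^{-\beta}=c\,\ell\rho^{-\beta}.$$
There are of order $(\log T)^2$ pairs $(\ell,b)$, each with of order $T/\ell$ values of $k$. Therefore

$$\sum_iED_i\ge cT(\log T)^2\rho^{-\beta}=c\rho.\tag{4.8}$$

The Lipschitz constant of $\sum\Phi_i$ need not be bounded. We show next that few of its terms are nonzero at once.

*Step 2: a dominating count.* A point $(s,y,z)$ of $M$ contributes $Q(\mathbf u_i)$ to $A_i(\zeta)$, where
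$$\mathbf u_i=\big(z\ell^{-(1+\gamma)/p},\ s/\ell-3k,\ y\ell^{-\gamma}\big).$$
This change of variables preserves the form of the intensity.

Let $P_i$ be the set on which $Q'(\mathbf u_i)\in aO$. By Lemma 4.3, $P_i$ has intensity at most $Ca^{-p}$, and its times lie in $[3k\ell,3(k+1)\ell]$. A point belongs to at most $C$ of the sets $P_i$: up to boundedly many choices, $y$ determines $\ell$, then $s$ determines $k$, and $z$ determines $a$. The union $\mathbf P=\bigcup_iP_i$ has intensity at most $CT^{2p\kappa-1}$ per unit time.

Put $T'=T^{1-\delta/2}$. Let $A_i^{\rm old}$ be the part of the compensated integral $A_i(\zeta)$ coming from times before $3k\ell-T'$. Let $A_i^{\rm loc}$ be the part coming from later points outside $P_i$. Let $E_i$ be the event that:

- exactly one point of $M$ in $\mathbf P$ has its time within $3T'$ of $3k\ell$;
- this point lies in $P_i$;
- $|A_i^{\rm loc}|\ge c_0b/2$.

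By independence and (4.7), $P(E_i)\le C(ab)^{-p}=C\ell\rho^{-p}$. So $\mathsf N=\sum_i1_{E_i}$ has bounded mean.

Group the indices according to the interval of length $T'$ that contains $3k\ell$. Within one group at most $C$ of the $E_i$ occur, since they must share the same point. Groups ten or more intervals apart depend on disjoint parts of $M$. Thus $\mathsf N$ is at most $C$ times the total of ten sums of independent Bernoulli variables, each sum having bounded mean. It follows that

$$\sup_TE\,\mathsf N^r<\infty\qquad\text{for every }r.\tag{4.9}$$

*Step 3: exceptional events.* Let $F_i$ be the event that $\Phi_i(\Lambda)$ or $\Phi_i(\zeta)$ is nonzero while $E_i$ fails. We claim that

$$P(F_i)\le Cn^{-1-\beta/16}.\tag{4.10}$$

We discard four events.

1. The event $|A_i(R)|>1$. By (3.14), its probability is at most $C\ell^{1/p-H}(\log T)^2$, which is at most $Cn^{-2}$ for small $\delta$.

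2. The event that two points have $|Q(\mathbf u_i)|>n^{2/(3p)}$. By (4.7), its probability is at most $Cn^{-4/3}$.

3. The event that $A_i(\zeta)$ differs by more than $n^{3/(4p)}$ from the sum of the $Q(\mathbf u_i)$ over the points above that threshold. By Rosenthal's inequality, the $r$th moment of this difference is at most $C_rn^{2r/(3p)}$ for every $r\ge2$. So the probability is at most $Cn^{-2}$.

4. The event that $P_i$ contains a point and, in addition, either $|A_i^{\rm old}|>1$ or another point in $\mathbf P$ has its time within $3T'$ of $3k\ell$. We have $P(|A_i^{\rm old}|>1)\le C(T'/\ell)^{1-\gamma\beta}\le CT^{-\delta\beta/4}$. So the probability is at most
$$Ca^{-p}\big(T^{-\delta\beta/4}+T^{2p\kappa-\delta/2}\big)\le Cn^{-1-\beta/16}.$$

Suppose none of these occurs, and $\Phi_i(\Lambda)$ or $\Phi_i(\zeta)$ is nonzero. Since $n^{3/(4p)}=o(a)$ and $0\notin\overline O$, there is a point for which $Q'(\mathbf u_i)/a$ lies within $o(1)$ of the support of $\chi$. This point is in $P_i$, and it is the only point of $\mathbf P$ within time $3T'$.

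The compensator of the contribution of $P_i$ is $O(a^{-\beta})$. So both $A_i(\zeta)$ and $A_i(\Lambda)$ equal $Q(\mathbf u_i)+A_i^{\rm loc}+O(1)$. By (4.6), $|A_i^{\rm loc}|\ge c_0b/2$. Thus $E_i$ occurs, and (4.10) is proved.

It follows that $P(\bigcup_iF_i)\to0$. Choose $q\in(1,p)$ with $(1+\beta/16)(1-1/q)>1-1/p$. Hölder's inequality, (3.14) and (4.10) give

$$\sum_iE\big[|D_i|;F_i\big]\le CT^{1/p}(\log T)^4\max_{n\ge T^\delta}n^{1-1/p-(1+\beta/16)(1-1/q)}=o(\rho).\tag{4.11}$$

*Step 4: truncation.* For an integer $r$, let $\Psi(f)$ be the sum of the $r$ largest of the numbers $\Phi_i(f)$. Its Lipschitz constant is at most $Cr$.

The sum of all but the $r$ largest coordinates of a nonnegative vector is $1$-Lipschitz for the $\ell^1$ norm. It vanishes when at most $r$ coordinates are nonzero. Consequently
$$\Big|\sum_iD_i-\big(\Psi(\Lambda)-\Psi(\zeta)\big)\Big|\le\sum_i|D_i|1_{F_i}+CR_T^*\,\mathsf N\,1\{\mathsf N>r\text{ or some }F_i\text{ occurs}\}.$$
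By Proposition 3.4, (4.9), (4.11) and Hölder's inequality, the expectation of the right side is at most $(C/r+o(1))\rho$. Fix $r$ large. Then (4.8) gives $E\Psi(\Lambda)-E\Psi(\zeta)\ge c\rho$ for all large $T$. □

This completes the proof of Theorem 2.3.
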